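\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\Blk}{\mathrm{Blk}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\Top}{\mathrm{Top}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}

\title{Cutting Cake Truthfully Without Regard to Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic truthful mechanisms for dividing a cake among agents with piecewise constant valuations. No such mechanism is proportional for two agents. Two questions have remained open: whether proportionality is possible for three or more agents, and whether any constant fraction of it can be guaranteed.

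We answer both in the negative for position-oblivious mechanisms, those under which utilities do not change when the cake is rearranged. For every $n \geq 2$ and $\alpha > 0$, no truthful position-oblivious mechanism gives each of $n$ agents an $\alpha$ fraction of her value for the cake. This holds even if cake may be discarded and all valuations are strictly positive. Earlier impossibility theorems for this class required fairness to be exact or nearly so, or forbade discarding.

The obstruction appears only for complicated valuations. If each valuation takes a bounded number of distinct values, a constant share can be guaranteed. We do not settle the two questions for mechanisms that use positions. We do show that any truthful mechanism with a constant guarantee must be unstable: arbitrarily small changes in one report move another agent's utility by a constant.
\end{abstract}

\section{Introduction}\label{secIntro}

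Hesiod tells how Prometheus divided an ox into two portions, dressed up the worse one, and invited Zeus to choose. Fair division and strategic behavior have kept company ever since. A designer would like a rule that treats everyone fairly and gives no one a reason to lie.

Consider laboratories sharing a month of time on a telescope. Each reports how much it values each part of the month, and a rule turns the reports into a schedule. An obvious rule finds the stretches on which all reports are constant and splits each stretch evenly. This is fair, but it can be manipulated. A laboratory that knows it will get the first part of every stretch can invent breakpoints, so that the hours it wants come first in short stretches and little else changes.

The designer might retreat in two ways. She could promise each laboratory only one percent of its fair share. She could also leave the telescope idle whenever that helps with incentives. In return she would like to keep a feature of the obvious rule: two hours that every laboratory values in the same way should be interchangeable, wherever they fall on the calendar. This paper shows that the two retreats together are not enough, however small the percentage.

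\subsection{Our contributions}\label{subContributions}

A mechanism is \emph{position oblivious} if rearranging the cake, in the same way in all reports, leaves every agent's utility unchanged. Section \ref{secModel} gives the formal model. Our main result is the following.

\begin{theorem}\label{thmMain}
Let $n \geq 2$ and $\alpha > 0$. No deterministic, truthful, position-oblivious mechanism for $n$ agents with piecewise constant valuations guarantees every agent an $\alpha$ fraction of her value for the cake. This holds even if the mechanism may discard cake and need only handle strictly positive valuations.
\end{theorem}

The constant $\alpha$ may depend on $n$ in any way. Taking $\alpha = 1/n$ rules out proportionality in this class for every $n \geq 2$.

In Section \ref{secChains} we prove an inequality that every truthful mechanism with a guarantee must satisfy. Roughly, if one agent could obtain each piece in a nested family, then another agent's value on those pieces can be written off. As a first application, we show that utilities cannot be uniformly continuous in the reports (Theorem \ref{thmUnstable}). That result does not assume position obliviousness.

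Section \ref{secMain} proves Theorem \ref{thmMain}. We give one agent a valuation with many layers and write the layers off one slice at a time. At any moment the mechanism can defend only $2/\alpha$ layers. The difficulty is to keep it from recognizing which layer is under attack.

Section \ref{secFewLevels} shows that many layers are needed. There is a truthful position-oblivious mechanism whose guarantee to an agent depends only on $n$ and on the number of distinct values her valuation takes (Proposition \ref{proFewLevels}).

Our results fall short of resolving the two open questions for arbitrary mechanisms. Section \ref{secConclusion} describes what remains.

\subsection{Related work}\label{subLitReview}

Chen, Lai, Parkes, and Procaccia \cite{CLPP} gave a deterministic mechanism that is truthful, proportional, and envy-free for piecewise \emph{uniform} valuations, which take a single nonzero value. They asked whether the same is possible for piecewise constant valuations. With randomization it is, if truthfulness is required only in expectation \cite{CLPP, MT}.

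Bu, Song, and Tao \cite{BST} proved that no deterministic truthful mechanism is proportional for two agents, even when cake may be discarded. Their theorem makes no assumption about positions, and it extends to approximation ratios sufficiently close to $1$. They left open the case of three or more agents and the existence of any constant approximation. All constant approximations had previously been excluded under other restrictions: for mechanisms that are non-wasteful or return connected pieces \cite{ML}, for Pareto optimal mechanisms \cite{BST}, and for protocols in the Robertson--Webb query model \cite{BM}. See also Aziz and Ye \cite{AY}.

The closest work to ours concerns position obliviousness itself. Bei, Chen, Huzhang, Tao, and Wu \cite{BCHTW} introduced a version of the property and showed that it is incompatible with truthfulness and exact fairness. Bei, Huzhang, and Suksompong \cite{BHS} gave the weaker definition that we use, which constrains only utilities. For mechanisms that must allocate the \emph{entire} cake, they ruled out positive utility for both of two agents, and proportionality for any even number of agents. Their results already hold for piecewise uniform valuations, and, as they note, fail there once cake may be discarded. Many familiar rules are position oblivious in this weaker sense. Examples are the mechanism of \cite{CLPP}, maximum Nash welfare, leximin, and the partial allocation rule of Cole, Gkatzelis, and Goel \cite{CGG} applied to the intervals on which all reports are constant.

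We use three standard devices. The first is to view a truthful mechanism as offering each agent a menu determined by the others \cite{Hammond}. The second is to force a choice from a menu by using values of very different magnitudes, as in \cite{ABCM, BST}. The third is to apply Ramsey's theorem \cite{Ramsey} so that a procedure depends only on the relative order of certain numbers, as Yao \cite{Yao} did for table search.

\section{Model}\label{secModel}

The cake is $C := [0, 1)$. A \emph{piece} is a finite union of half-open intervals, and $|S|$ denotes the length of a piece $S$. A \emph{step function} takes finitely many values, each on a piece. For a step function $f$ we write $f(S) := \int_S f$ and $f^+ := \max\{f, 0\}$. A \emph{valuation} is a nonnegative step function $f$ with $f(C) = 1$.

There are $n \geq 2$ agents. A \emph{mechanism} maps each profile of valuations $(f_1, \dots, f_n)$ to pairwise disjoint pieces $(A_1, \dots, A_n)$, which need not cover the cake. Agent $i$'s utility is $f_i(A_i)$. Two tuples of step functions are \emph{rearrangements} of each other if, for every vector $c$, the sets on which they equal $c$ have the same length. We consider three properties.
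\begin{itemize}
\item A mechanism is \emph{truthful} if no agent can ever obtain a piece of greater true value by reporting a different valuation.
\item It \emph{guarantees a share $\alpha$} if $f_i(A_i) \geq \alpha$ for every profile and every $i$. Proportionality is the case $\alpha = 1/n$.
\item It is \emph{position oblivious} if each agent has the same utility at any two profiles that are rearrangements of each other.
\end{itemize}

In Sections \ref{secChains} and \ref{secMain} we fix a truthful mechanism that guarantees a share $\alpha \in (0, 1]$, and we run it only on strictly positive valuations. Agents $3, \dots, n$ always report the constant function $1$. We refer to agent 1 as ``he'' and agent 2 as ``she.'' It is convenient not to normalize their reports. For strictly positive step functions $v$ and $w$, let $A(v, w)$ and $B(v, w)$ be the pieces of agents 1 and 2 at the profile
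$$\left(\frac{v}{v(C)}, \frac{w}{w(C)}, 1, \dots, 1\right).$$
For all strictly positive step functions $v, v', w, w'$ we then have
\begin{align*}
v(A(v, w)) &\geq v(A(v', w)), & v(A(v, w)) &\geq \alpha\, v(C),\\
w(B(v, w)) &\geq w(B(v, w')), & w(B(v, w)) &\geq \alpha\, w(C).
\end{align*}

\section{Writing off value}\label{secChains}

Suppose agent 1 receives a piece $S$. Agent 2 gets none of it, so she loses nothing if her values on $S$ are lowered, since she could always repeat her old report. After the change, agent 1 may be able to take something more, and her values can be lowered again. This section determines when a single valuation for agent 1 will drive the whole sequence.

\subsection{Attainable pieces}

We say that a piece $S$ is \emph{attainable against $w$} if, for every $\eta > 0$, there is a strictly positive step function $v$ with $|S \setminus A(v, w)| \leq \eta$. Every piece $A(v, w)$ is attainable against $w$. So is every piece contained in an attainable piece, including the empty one. We will need two further facts, whose short proofs are in Appendix \ref{appAttainable}.

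\begin{lemma}\label{lemAttainable}
Let $S$ be attainable against $w$.
\begin{enumerate}[label={(\roman*)}]
\item\label{itmValue} For every strictly positive step function $v$, we have $v(A(v, w)) \geq v(S)$.
\item\label{itmMove} If the mechanism is position oblivious and $(\ind_{S'}, w')$ is a rearrangement of $(\ind_S, w)$, then $S'$ is attainable against $w'$.
\end{enumerate}
\end{lemma}

\subsection{The chain inequality}

Think of lowering agent 2's valuation to zero in stages. We pay for the value removed at each stage, except for value that lies in a piece agent 1 could take. If those pieces are nested, the total payment must cover her guarantee.

\begin{lemma}\label{lemChain}
Let $w_1, \dots, w_m$ be strictly positive step functions, and let $w_{m+1} := 0$. For each $k \leq m$, let $S_k$ be attainable against $w_k$. Suppose that, of any two of the pieces $S_k$, one contains the other. Then
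$$\alpha\, w_1(C) \leq \sum_{k = 1}^m \int_{C \setminus S_k} (w_k - w_{k+1})^+.$$
\end{lemma}

\begin{proof}
Fix $\eta \in (0, 1)$. For $x \in C$, let $r(x)$ be the number of indices $k$ with $x \notin S_k$, and define $v(x) := \eta^{r(x)}$. Write $A_k := A(v, w_k)$ and $B_k := B(v, w_k)$. We claim that $|S_k \setminus A_k| \leq \eta$ for every $k$.

This is trivial if $S_k$ is empty. Otherwise, let $c > 0$ be the minimum of $v$ on $S_k$. Take any $x \in S_k$ and $y \notin S_k$. A piece $S_j$ that contains $y$ is not contained in $S_k$, so it contains $S_k$ and hence $x$. Since $S_k$ contains $x$ but not $y$, we get $r(y) \geq r(x) + 1$. Thus $v \leq \eta c$ outside $S_k$. Lemma \ref{lemAttainable} \ref{itmValue} gives $v(A_k) \geq v(S_k)$, and therefore
$$c\, |S_k \setminus A_k| \leq v(S_k \setminus A_k) \leq v(A_k \setminus S_k) \leq \eta c.$$
This proves the claim. As $A_k$ and $B_k$ are disjoint, $|S_k \cap B_k| \leq \eta$.

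Let $u_k := w_k(B_k)$ for $k \leq m$, and let $u_{m+1} := 0$. Truthfulness for agent 2 gives $w_{k+1}(B_k) \leq u_{k+1}$ for $k < m$, and the same inequality is trivial for $k = m$. Hence
$$u_k - u_{k+1} \leq \int_{B_k} (w_k - w_{k+1}) \leq \int_{C \setminus S_k} (w_k - w_{k+1})^+ + \eta \max w_k.$$
Sum over $k$, use $u_1 \geq \alpha\, w_1(C)$, and let $\eta$ tend to zero.
\end{proof}

\subsection{Instability}

One might hope that a change affecting only a tiny part of one agent's total value would have only a tiny effect on the others. The chain inequality rules this out, whether or not the mechanism is position oblivious.

\begin{theorem}\label{thmUnstable}
Suppose a truthful mechanism for $n \geq 2$ agents guarantees a share $\alpha > 0$. Let $\delta > 0$ and $0 < \varepsilon < \alpha$. Then there are two strictly positive profiles, differing only in agent 2's valuation and by at most $\delta$ in the $L_1$ norm, at which agent 1's utilities differ by more than $\varepsilon$.
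\end{theorem}

\begin{proof}
Suppose not, and choose $\eta > 0$ with $\varepsilon' := \varepsilon + 2\eta < \alpha$. We construct functions $w_k \geq 1$ and nonempty pieces $Z_0 \supseteq Z_1 \supseteq \cdots$, with $Z_k$ attainable against $w_k$. Start with $w_0 := 1$ and $Z_0 := A(1, 1)$, which has length at least $\alpha$. Given $w_k$ and $Z_k$, put
$$w_{k+1} := w_k + \frac{\delta}{2} \cdot \frac{\ind_{Z_k}}{|Z_k|}, \qquad v := \eta + \frac{\ind_{Z_k}}{|Z_k|}, \qquad Z_{k+1} := Z_k \cap A(v, w_{k+1}).$$
Since $w_k(C) \geq 1$, the normalizations of $w_k$ and $w_{k+1}$ are within $\delta$ in $L_1$. By Lemma \ref{lemAttainable} \ref{itmValue}, $v(A(v, w_k)) \geq v(Z_k) \geq 1$. As $v(C) = 1 + \eta$, our supposition yields
$$\eta + \frac{|Z_{k+1}|}{|Z_k|} \geq v(A(v, w_{k+1})) \geq 1 - \varepsilon(1 + \eta).$$
So $|Z_{k+1}| \geq (1 - \varepsilon')|Z_k| > 0$, and the construction continues.

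The integral of $w_{k+1} - w_k$ outside $Z_{k+1}$ is at most $\varepsilon'\delta/2$. Applying Lemma \ref{lemChain} to $w_m, w_{m-1}, \dots, w_0$ with the pieces $Z_m, Z_{m-1}, \dots, Z_0$, we obtain
$$\alpha\left(1 + \frac{m\delta}{2}\right) \leq \varepsilon' \cdot \frac{m\delta}{2} + 1.$$
This is false for large $m$.
\end{proof}

\section{Position-oblivious mechanisms}\label{secMain}

We now prove Theorem \ref{thmMain}. Assume toward a contradiction that our mechanism is also position oblivious. We first describe the argument informally.

Agent 1 can always take a constant fraction of agent 2's value. To repeat this under Lemma \ref{lemChain}, he must be able to take each new slice \emph{together with} all the earlier ones. We arrange this by building her valuation from layers, each much lower and much longer than the one before. The slices cut so far have negligible length compared with any later layer. We can therefore swap them into a later layer, where a position-oblivious mechanism cannot tell them from the rest.

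For this to work, agent 1 must be able to take from the current layer and some later layer at once. The mechanism can forbid this for only a few layers, but it could try to make the current layer one of them. We respond by choosing the masses of the layers at random, so that layers already worn down look like layers not yet touched.

\subsection{Parameters}\label{subParameters}

Let $\beta := \alpha/2$ and $\theta := 1 - \beta$. Choose a positive integer $T$, and then an integer $N > T$, such that
\begin{equation}\label{equParameters}
\theta^T \leq \beta \qquad \text{and} \qquad \frac{\beta^2 N}{2} > \frac{\theta^{-T}}{\beta} + 2.
\end{equation}
Put $M := \theta^{-N}$. A \emph{word} is a finite, possibly empty sequence $x = (x_1, \dots, x_r)$ of letters from $\{0, 1, \dots, N - 1\}$. We write $|x| := r$ and
$$\mass(x) := \sum_{a = 1}^r \theta^{-x_a}.$$

Our \emph{random word} is generated as follows. Draw independent nonnegative integers, each equal to $g$ with probability $p(g) := \beta\theta^g$. Stop at the first draw that is at least $N$, and keep the draws before it. Each draw stops the process with probability $\theta^N = 1/M$. So a given word $x$ has probability $\pi(x)/M$, where $\pi(x) := \prod_a p(x_a)$. The expected number of draws, including the last, is $M$. It follows that
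\begin{equation}\label{equMoments}
\ee\,|x| = M - 1, \qquad \ee[\mass(x)] = M \sum_{g = 0}^{N - 1} p(g)\theta^{-g} = \beta M N.
\end{equation}
By monotone convergence, we can fix a positive integer $L$ with
\begin{equation}\label{equTruncation}
\ee\left[\mass(x) \cdot \ind_{\{|x| \leq L\}}\right] \geq \frac{\beta M N}{2}.
\end{equation}
Finally, let
$$\gamma := \frac{\beta}{2LT}, \qquad K := \frac{2M}{\gamma} \geq 2.$$

\subsection{Which layers can be defended?}\label{subLayers}

A \emph{configuration} consists of a word $y = (y_1, \dots, y_r)$ with $r \leq L$, together with \emph{heights} $h_1 > \dots > h_r$ taken from $\{K, K^2, K^3, \dots\}$. A \emph{realization} of it is a function
$$w = 1 + \sum_{a = 1}^r h_a \ind_{X_a},$$
where $X_1, \dots, X_r$ are disjoint pieces with $|X_a| = \theta^{-y_a}/h_a$. We call $X_a$ the \emph{layer} in position $a$. Its \emph{grade} is $y_a$, and its \emph{mass} is $h_a|X_a| = \theta^{-y_a}$, which lies between $1$ and $M$. Since the heights are distinct powers of $K \geq 2$,
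\begin{equation}\label{equShort}
\text{the layers of height at least $h$ have total length at most } 2M/h.
\end{equation}
In particular, all the layers together have length at most $2M/K = \gamma < 1$, so realizations exist.

Say that position $a$ is \emph{open} if there is a position $b > a$ for which $E \cup F$ is attainable against $w$, where $E \subseteq X_a$ and $F \subseteq X_b$ are pieces with $|E| = \beta|X_a|$ and $|F| = \beta|X_b|$. We then call $b$ a \emph{partner} of $a$. Otherwise, $a$ is \emph{blocked}. Different choices of the realization, of $E$, and of $F$ give pairs $(\ind_{E \cup F}, w)$ that are rearrangements of one another. By Lemma \ref{lemAttainable} \ref{itmMove}, whether $b$ is a partner of $a$ depends only on the configuration.

\begin{lemma}\label{lemFewBlocked}
Every configuration has at most $1/\beta$ blocked positions.
\end{lemma}

\begin{proof}
Fix a realization $w$, and let $J$ be the set of blocked positions. For $\eta > 0$, let
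$$v := \eta + \sum_{a \in J} \frac{\ind_{X_a}}{|X_a|}.$$
The piece $A(v, w)$ contains at least a $\beta$ fraction of $X_a$ for at most one $a \in J$. Indeed, if there were two such positions, the later would be a partner of the earlier. Therefore
$$2\beta|J| \leq \alpha\, v(C) \leq v(A(v, w)) \leq \eta + 1 + \beta|J|.$$
Letting $\eta$ tend to zero gives $\beta|J| \leq 1$.
\end{proof}

The mechanism might use the heights to decide which positions to block. We remove that possibility with the infinite Ramsey theorem \cite{Ramsey}. It states that if the $r$-element subsets of an infinite set are colored with finitely many colors, then some infinite subset has all of its $r$-element subsets of one color.

\begin{lemma}\label{lemRamsey}
There is an infinite set $H \subseteq \{K, K^2, \dots\}$ such that, among configurations with heights in $H$, the set of blocked positions depends only on the word.
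\end{lemma}

\begin{proof}
Color each set of $r$ heights by the function that sends a word of length $r$ to the set of blocked positions in the resulting configuration. There are finitely many such functions. Apply Ramsey's theorem for $r = 1, \dots, L$ in turn, each time within the infinite set found before.
\end{proof}

From now on all heights come from $H$. We write $\Blk(y)$ for the set of blocked positions of a word $y$ with $|y| \leq L$. For longer words we put $\Blk(y) := \emptyset$.

\subsection{Wearing down a valuation}\label{subErosion}

The \emph{erosion} of a word $x$ is the following process. Visit the letters from left to right, and apply $T$ steps to each, stopping early if the letter disappears. There are two kinds of step.
\begin{itemize}
\item If the letter is $g \geq 1$, replace it by $g - 1$. This is a \emph{cut}, and it lowers the mass by $\beta\theta^{-g}$.
\item If the letter is $0$, remove it. This is a \emph{deletion}, and it lowers the mass by $1$.
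\end{itemize}
A letter less than $T$ is eventually deleted. Every other letter decreases by exactly $T$.

Suppose a cut is made when the current word is $y$ and the letter being cut is in position $c$ of $y$. We call the cut \emph{paid} if $c \in \Blk(y)$, and \emph{free} otherwise. Let $\cost(x)$ be the total mass removed by paid cuts in the erosion of $x$.

\begin{lemma}\label{lemErosion}
Every word $x$ with $|x| \leq L$ satisfies
$$\beta \cdot \mass(x) \leq \cost(x) + |x| + 2.$$
\end{lemma}

\begin{proof}
Choose heights in $H$ for $x$, and let $w_1$ be a realization. We carry out the erosion on the cake. A cut removes from the current layer a \emph{slice} consisting of a $\beta$ fraction of it. A deletion removes the whole layer. In both cases the function drops to $1$ on the part removed. Let $w_k$ be the function before step $k$, and let $w_m$ be the final function, so that $m - 1 \leq LT$. Each $w_k$ realizes the current word with heights in $H$. Also,
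$$w_1(C) = 1 + \mass(x), \qquad w_m(C) \leq 1 + \theta^T \mass(x).$$

We now define functions $\widetilde{w}_k$ and pieces $S_k$ to use in Lemma \ref{lemChain}. If $k = m$, or if step $k$ is a deletion or a paid cut, let $\widetilde{w}_k := w_k$ and $S_k := \emptyset$.

Suppose instead that step $k$ is a free cut, which removes a slice $E_k$ from a layer of height $h$. The position of this layer is open. Let $X'$ be the layer in a partner position, and let $h' \leq h/K$ be its height. Let $D_k$ be the union of the slices removed by earlier free cuts. It is disjoint from all current layers. Since layers are visited in decreasing order of height, $D_k$ lies within the original layers of height at least $h$. So (\ref{equShort}) gives
\begin{equation}\label{equSwapSmall}
h'|D_k| \leq \frac{2Mh'}{h} \leq \gamma.
\end{equation}
As $h'|X'| \geq 1$, it follows that $|D_k| \leq \gamma|X'| \leq \beta|X'|$.

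Choose a piece $Y \subseteq X'$ with $|Y| = |D_k|$, and replace the layer $X'$ by $(X' \setminus Y) \cup D_k$. The result,
$$\widetilde{w}_k := w_k - h'\ind_Y + h'\ind_{D_k},$$
is another realization of the same configuration. In it, $E_k$ is a $\beta$ fraction of the current layer, and $D_k$ is contained in a $\beta$ fraction of the partner layer. Hence
$$S_k := D_k \cup E_k$$
is attainable against $\widetilde{w}_k$.

Each nonempty $S_k$ is the union of all slices removed by free cuts up to and including step $k$. So the pieces $S_k$ are nested, and Lemma \ref{lemChain} applies to $\widetilde{w}_1, \dots, \widetilde{w}_m$. For $k < m$ we have
$$(\widetilde{w}_k - \widetilde{w}_{k+1})^+ \leq (\widetilde{w}_k - w_k)^+ + (w_k - w_{k+1}) + (w_{k+1} - \widetilde{w}_{k+1})^+.$$
By (\ref{equSwapSmall}), the first and third terms on the right each have integral at most $\gamma$. For a free cut, the middle term vanishes outside $S_k$. For any other step, its integral is the mass removed. There are at most $|x|$ deletions, and $\widetilde{w}_1(C) = w_1(C)$. Thus
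$$\alpha(1 + \mass(x)) \leq 2\gamma LT + \cost(x) + |x| + 1 + \theta^T \mass(x).$$
The lemma follows because $2\gamma LT = \beta \leq 1$ and $\alpha - \theta^T \geq \beta$.
\end{proof}

\subsection{Hiding the current layer}\label{subHiding}

It remains to find a word whose cost and length are both small compared with its mass. This is why we drew letters from a geometric distribution. If we discard the letters below $T$ and subtract $T$ from the rest, the survivors are again geometric. A partly eroded word therefore gives little indication of how far the erosion has come.

\begin{lemma}\label{lemCost}
For the random word $x$, we have $\ee[\cost(x)] \leq \theta^{-T}M/\beta$.
\end{lemma}

\begin{proof}
For a word $u$, let $\rho(u)$ be the result of its complete erosion. We first claim that every word $z$ satisfies
\begin{equation}\label{equMemoryless}
\sum_{u \,:\, \rho(u) = z} \pi(u) \leq \theta^{-T}\pi(z).
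\end{equation}
If $z_j + T \geq N$ for some $j$, the sum is empty. Otherwise, a word $u$ with $\rho(u) = z$ consists of the letters $z_1 + T, z_2 + T, \dots$ in order, with $|z| + 1$ possibly empty runs of letters less than $T$ before, between, and after them. Since $\sum_{g < T} p(g) = 1 - \theta^T$, the total weight of all choices for one run is
$$\sum_{\ell = 0}^\infty (1 - \theta^T)^\ell = \theta^{-T}.$$
Moreover, $p(z_j + T) = \theta^T p(z_j)$. So the sum in (\ref{equMemoryless}) equals $\theta^{-T(|z| + 1)} \cdot \theta^{T|z|}\pi(z) = \theta^{-T}\pi(z)$, proving the claim.

Now consider a paid cut in the erosion of a word $x$. Suppose it is applied to the original letter $x_a$, after $t$ earlier cuts of that letter. Let $y$ be the current word, and let $c \in \Blk(y)$ be the current position. With $u := (x_1, \dots, x_{a-1})$, we have
$$\rho(u) = (y_1, \dots, y_{c-1}), \qquad x = (u,\ y_c + t,\ y_{c+1}, \dots, y_{|y|}).$$
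Thus $(y, c, t, u)$ determines both $x$ and the cut. Fix $y$, $c$, and $t$, and sum over $u$. By (\ref{equMemoryless}) and the identity $p(y_c + t) = \theta^t p(y_c)$, the probabilities of the corresponding words $x$ add up to at most
$$\theta^{-T}\theta^t \cdot \frac{\pi(y)}{M}.$$
Every cut removes mass at most $\beta M$. Therefore
$$\ee[\cost(x)] \leq \beta M \theta^{-T} \left(\sum_{t = 0}^{T - 1} \theta^t\right) \sum_y \frac{\pi(y)}{M}\,|\Blk(y)|.$$
The sum over $t$ is at most $1/\beta$. The numbers $\pi(y)/M$ add up to $1$, so the sum over $y$ is at most $1/\beta$ by Lemma \ref{lemFewBlocked}. This gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Apply Lemma \ref{lemErosion} to the random word $x$ on the event $|x| \leq L$, and take expectations. Using (\ref{equTruncation}) on the left, and (\ref{equMoments}) and Lemma \ref{lemCost} on the right, we get
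$$\frac{\beta^2 M N}{2} \leq \frac{\theta^{-T}M}{\beta} + (M - 1) + 2 \leq M\left(\frac{\theta^{-T}}{\beta} + 2\right).$$
This contradicts (\ref{equParameters}).
\end{proof}

We remark that the proof uses truthfulness and the guarantee only for agents 1 and 2. It uses position obliviousness only for agent 1's utility.

\section{Valuations with few levels}\label{secFewLevels}

The valuations in Section \ref{secMain} have more and more layers as $\alpha$ shrinks. Could a few simple profiles have done the same job, as they do for exact proportionality with two agents? They could not.

\begin{proposition}\label{proFewLevels}
For every $n \geq 2$, there is a deterministic, truthful, position-oblivious mechanism under which an agent whose valuation takes $k$ distinct positive values has utility at least $(4n)^{-(n+1)}/k$.
\end{proposition}

In particular, every agent receives positive value. For two agents, this is impossible for position-oblivious mechanisms that must allocate the entire cake \cite{BHS}.

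The idea is to let each agent choose how much cake to take. The more she asks for, the more of the other agents' favorite cake she must avoid. Let $Q := 4n$, and give agent $i$ the list of sizes
$$\Sigma_i := \{Q^{-(i + nt)} : t = 0, 1, 2, \dots\}.$$
Any two sizes on different lists differ by a factor of at least $Q$. For a size $s$, let $\Top_j(s)$ be the largest set of the form $\{f_j \geq \tau\}$ that has length at most $4s$. It may be empty. Define
$$W_i(s) := C \setminus \bigcup_{j \neq i} \Top_j(s).$$
The complement of $W_i(s)$ has length at most $4(n - 1)s$. Since $4ns \leq 1$, we have $|W_i(s)| \geq s$. Agent $i$'s \emph{menu} consists of all pieces of length $s$ contained in $W_i(s)$, as $s$ ranges over $\Sigma_i$. The next lemma is proved in Appendix \ref{appDisjoint}.

\begin{lemma}\label{lemDisjoint}
At every profile, each agent's menu has a most valuable piece, and such pieces can be chosen to be pairwise disjoint.
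\end{lemma}

\begin{proof}[Proof of Proposition \ref{proFewLevels}]
The mechanism outputs the pieces constructed in Lemma \ref{lemDisjoint}. An agent's menu depends only on the other reports. She always receives a piece from it, and a true report gives her a best one. So the mechanism is truthful. The value of a best piece is unchanged when the profile is rearranged, so the mechanism is position oblivious.

If $f_i$ takes $k$ distinct positive values, it is constant on some piece $X$ with $f_i(X) \geq 1/k$. Let $s$ be the largest size in $\Sigma_i$ with $s \leq |X|/Q$. Either $s = Q^{-i}$ or $Q^n s > |X|/Q$, and in both cases $s \geq Q^{-(n+1)}|X|$. We also have
$$|X \cap W_i(s)| \geq 4ns - 4(n - 1)s \geq s.$$
So the menu contains a subset of $X$ of length $s$, whose value is $f_i(X)\, s/|X| \geq Q^{-(n+1)}/k$.
\end{proof}

\section{Conclusions}\label{secConclusion}

For truthful position-oblivious mechanisms, we now know what discarding cake can achieve. It can secure a positive share for everyone, and a constant share when valuations take boundedly many values. It cannot secure a constant share for all piecewise constant valuations, for any number of agents from two upward.

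The main question we leave open is whether Theorem \ref{thmMain} holds without position obliviousness. The assumption is used essentially in Lemma \ref{lemErosion}, where old slices are passed off as part of a later layer. A mechanism that sees positions might notice that those slices lie next to the layers they came from. Lemma \ref{lemChain} and Theorem \ref{thmUnstable} still apply to such a mechanism. So if a truthful mechanism with a constant guarantee exists, its utilities must depend on where the valuable cake lies, and must react sharply to arbitrarily small changes in a report.

A second question is quantitative. Proposition \ref{proFewLevels} gives a share of order $1/k$ for fixed $n$, and we have not tried to optimize it. It would be interesting to determine the best possible share as a function of $n$ and $k$.

\appendix

\section{Proof of Lemma \ref{lemAttainable}}\label{appAttainable}

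For \ref{itmValue}, let $\eta > 0$ and choose $v'$ with $|S \setminus A(v', w)| \leq \eta$. By truthfulness,
$$v(A(v, w)) \geq v(A(v', w)) \geq v(S) - \eta \max v.$$
Now let $\eta$ tend to zero.

For \ref{itmMove}, let $\eta > 0$, and put $v := \eta + \ind_S$ and $v' := \eta + \ind_{S'}$. The profiles corresponding to $(v, w)$ and $(v', w')$ are rearrangements of each other, and $v(C) = v'(C)$. Position obliviousness and part \ref{itmValue} give
$$\eta + |S' \cap A(v', w')| \geq v'(A(v', w')) = v(A(v, w)) \geq |S| = |S'|.$$
Hence $|S' \setminus A(v', w')| \leq \eta$. \qed

\section{Proof of Lemma \ref{lemDisjoint}}\label{appDisjoint}

Fix an agent $i$ and a size $s \in \Sigma_i$. Let $\tau$ be the largest value of $f_i$ for which $|W_i(s) \cap \{f_i \geq \tau\}| \geq s$. The set $W_i(s) \cap \{f_i > \tau\}$ has length less than $s$. We obtain a most valuable menu piece of size $s$ by taking all of this set and making up the length with \emph{any} part of $W_i(s) \cap \{f_i = \tau\}$. Its value is nonnegative and at most $s \max f_i$, which tends to zero along $\Sigma_i$. So the maximum over sizes is attained. Let $s_i$ be the largest size that attains it, and let $\tau_i$ be the corresponding threshold.

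The sizes $s_1, \dots, s_n$ are distinct. Serve the agents in decreasing order of size, giving each a piece of the form just described and making up the length with the leftmost eligible cake that remains. We must check that this is possible at agent $i$'s turn.

Every earlier agent $j$ has $s_j \geq 4ns_i$. On the other hand,
$$|\{f_i > \tau_i\}| \leq s_i + 4(n - 1)s_i \leq 4s_j.$$
Since $f_i$ takes finitely many values, $\{f_i > \tau_i\}$ has the form $\{f_i \geq \tau\}$. It is therefore contained in $\Top_i(s_j)$, and no earlier agent has taken any of it.

It remains to show that at least $s_i$ of the length of $W_i(s_i) \cap \{f_i \geq \tau_i\}$ is still unallocated. This is immediate if no earlier agent has taken from $\{f_i \geq \tau_i\}$. Otherwise, let $j$ be the first agent who did. Then $\{f_i \geq \tau_i\}$ is not contained in $\Top_i(s_j)$, so its length exceeds $4s_j$. Agent $j$ and those served after her have taken a total length of at most
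$$s_j(1 + Q^{-1} + Q^{-2} + \cdots) \leq 2s_j.$$
The complement of $W_i(s_i)$ has length at most $4(n - 1)s_i \leq s_j$. So the unallocated part of $W_i(s_i) \cap \{f_i \geq \tau_i\}$ has length greater than $4s_j - 2s_j - s_j = s_j \geq s_i$, as required. \qed

\end{document}
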